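\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\MSet}{MSet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CS}[1]{\mathcal{#1}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}
\title{Exact multiparametric sampling of multisets\\ and hypergraphs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuned Boltzmann sampler controls any number of parameters, but only in expectation, and exact control is intractable for general specifications. In this paper we obtain exact control for multisets of coloured objects of bounded size. Given arbitrary numbers of atoms of $d$ colours, with sum $n$, we generate an exactly uniform multiset in expected time polynomial in $d$ and $\log n$, and we give a fully polynomial randomised approximation scheme for the number of such multisets. This covers uniform hypergraphs of any fixed edge size with an arbitrary degree sequence, when repeated edges and repeated vertices are allowed. The main step is to show that the Gaussian estimate at the tuning point, with a Stirling correction, is accurate within a factor polynomial in $d$ for every feasible target.
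\end{abstract}
\maketitle

\section{Introduction}

Two general techniques turn a combinatorial specification into a uniform random generator. The recursive method~\cite{NW78,FZV94} follows exact counting recurrences, while Boltzmann samplers~\cite{DFLS04} use values of generating functions. Both extend to structures with several kinds of atoms~\cite{DPT10,BP10,BJ09}. If the number of atoms of each kind is prescribed exactly, however, both become exponential in the number of parameters. The first needs a table indexed by all smaller targets, and the second must reject until all parameters hit their targets at once.

Bendkowski, Bodini and Dovgal~\cite{BBD17} showed that prescribing \emph{expectations} is a convex optimisation problem, solvable in polynomial time. They later proved that \emph{exact} sampling has no polynomial algorithm for general context-free specifications unless $\mathsf{RP}=\mathsf{NP}$~\cite{BBD22}. This leaves the question of which specifications admit exact control of unboundedly many parameters.

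For P\'olya structures the question is difficult already for one multiset operator applied to a finite class. With $d$ kinds of atoms, $\MSet(\MSet_\ell(\CS Z_1+\cdots+\CS Z_d))$ is the class of $\ell$-uniform multihypergraphs on $d$ vertices, and the parameters are the degrees. Random structures with given degrees serve as null models in network analysis~\cite{FLNU18}. Asymptotic formulas and efficient samplers for multigraphs and for simple hypergraphs are known under sparsity or regularity assumptions~\cite{GM13,AGW21,DGKRS21,GIMM21,KLW20}. Recently such assumptions were removed for two-way contingency tables~\cite{OAI26a,CL26} and for simple graphs~\cite{OAI26b}. In both cases an entry or an edge takes part in two constraints. With three constraints per edge, even the existence of a simple hypergraph with given degrees is $\mathsf{NP}$-complete~\cite{DLMO18}. To our knowledge, no polynomial sampler or approximate counter for multihypergraphs with arbitrary degrees was known for any $\ell\ge3$.

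In the present paper we give such algorithms for multisets over every fixed finite class of coloured objects. The target is arbitrary and may be written in binary. The sampler follows the recursive method, but replaces each unknown count by an estimate obtained from the tuner.

Several ingredients come from earlier work. The estimate is the maximum entropy Gaussian formula of Barvinok and Hartigan~\cite{BH10}, corrected for small parameter values. The recurrence is that of Nijenhuis and Wilf~\cite{NW78}. Exact sampling from an upper bound that respects a recurrence is due to Huber~\cite{Hub06}. Testing a proposed formula against recurrences is also the strategy of~\cite{KLW20}, and one matrix estimate uses the argument of Combes and Thomas~\cite{CT73}. Our contribution is to prove that the corrected estimate satisfies the recurrence with a summable error, for all targets.

In \S~\ref{sec:prelim} we define the structures and the estimate. In \S~\ref{sec:main} we state the results and describe the sampler, and \S~\ref{sec:appl} gives applications. The appendices contain the proofs.

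\section{Multisets and their tuning}\label{sec:prelim}

\subsection{Coloured particles and assemblies.}
For $c\in\mathbb N^d$ we write $|c|=\sum_kc_k$ and $z^c=\prod_kz_k^{c_k}$. The notation $k\in c$ means $c_k\ge1$, and $e_k$ is the $k$th unit vector.

\begin{Definition}{(Particles and assemblies)}
Fix $\ell\ge2$, a set of sizes $\CS S\subseteq\{1,\dots,\ell\}$ containing $\ell$, and a positive integer multiplicity for each integer partition whose size is in $\CS S$. Given $d$ colours, the class $\CS A$ of \emph{particles} has, for each $c\in\mathbb N^d$ with $|c|\in\CS S$, as many elements of \emph{content} $c$ as the multiplicity of the partition formed by the entries of $c$. An \emph{assembly} is an element of $\MSet(\CS A)$. Its content is the sum of the contents of its particles.
\end{Definition}

\begin{Example}
Take any finite class built from an atom $\CS Z$ by unions, products, and multisets or cycles of fixed length, and substitute $\CS Z=\CS Z_1+\cdots+\CS Z_d$. If the largest size is at least two, the result is a class of particles. The same holds for colourings of $\ell$ points up to any permutation group.
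\end{Example}

The size $\ell$, the set $\CS S$ and the multiplicities are fixed throughout, and all constants may depend on them. Sums and products over $c$ run over particles, each identified with its content. The number $T(r)$ of assemblies of content $r$ has the generating function
\[
F(z)=\sum_rT(r)z^r=\prod_c\frac1{1-z^c},\qquad f:=\log F .
\]
Note that $T(r)>0$ exactly when $n=|r|$ is a sum of elements of $\CS S$. We then call $r$ \emph{feasible}. Applying $z_p\partial/\partial z_p$ to $F$ gives, for each colour $p$, the recurrence
\begin{equation}\label{eq:NW}
r_pT(r)=\sum_{c\ni p}\sum_{j\ge1}c_p\,T(r-jc).
\end{equation}
Colours with $r_k=0$ are always deleted, so $d$ is the number of non-zero entries of $r$.

\subsection{The tuned estimate.}
The function $f(e^\xi)-r^\top\xi$ is strictly convex on $(-\infty,0)^d$ and tends to infinity at the boundary and at infinity. Its unique minimiser gives the \emph{tuning vector} $x=e^\xi$ of~\cite{BBD17}, for which the Boltzmann sampler has expected content $r$. The covariance matrix of the content is the Hessian
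\[
K=\sum_c\sum_{j\ge1}j\,x^{jc}\,cc^\top .
\]
If $r_i\ge r_k$ then $x_i\ge x_k$, since otherwise exchanging $\xi_i$ and $\xi_k$ would give a second minimiser.

\begin{Definition}{(Tuned estimate)}
For a non-zero content $r$ with tuning vector $x$, let
\[
\Phi(r)=\frac{F(x)}{x^r\sqrt{\det K}}\prod_{k=1}^d\frac{r_k^{r_k+1/2}e^{-r_k}}{r_k!}.
\]
If $r$ has a negative entry, we set $\Phi(r)=T(r)=0$.
\end{Definition}

Replacing each factor of the product by its limit $(2\pi)^{-1/2}$ gives the formula of~\cite{BH10}, up to a constant lattice factor.

\section{Exact sampling from repeated tuning}\label{sec:main}

We begin with the enumerative result on which the algorithms rest. Proofs are given in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{theorem}\label{thm:estimate}
There is a constant $C$ such that every feasible content $r$ with $d\ge1$ colours satisfies
\[
(2d)^{-C}\,\Phi(r)\le T(r)\le(2d)^{C}\,\Phi(r).
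\]
\end{theorem}

The error factor does not depend on the entries of $r$. Some of them may equal one while others are exponentially large.

\begin{theorem}\label{thm:sampler}
There is an algorithm using fair random bits which, given a feasible content $r$ in binary, returns an exactly uniform assembly of content $r$, as a list of multiplicities. Its expected bit complexity is polynomial in $d$ and $\log n$.
\end{theorem}

\begin{theorem}\label{thm:fpras}
There is a randomised algorithm which, with probability at least $3/4$, computes $T(r)$ within a factor $1\pm\epsilon$ in time polynomial in $d$, $\log n$ and $1/\epsilon$.
\end{theorem}

All three theorems follow from the fact that $\Phi$ nearly satisfies~\eqref{eq:NW} when $p$ is a rarest colour.

\begin{proposition}\label{prop:defect}
Let $d$ exceed a suitable constant and let $r_p=\min_kr_k$. Put $L=1/(1-x_p)$, $D=d^{\ell-1}$ and
\[
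\eta=\frac1d\sum_{k\ne p}\frac{r_p}{r_k}+\frac{r_pD}{(r_p+D)^2}.
\]
Then
\[
\sum_{c\ni p}\sum_{j\ge1}c_p\frac{\Phi(r-jc)}{\Phi(r)}=r_p+O\!\left(\frac{\eta L}d\right).
\]
\end{proposition}

Informally, these errors add up to $O(1/d)$ while one colour is used up, and hence to $O(\log d)$ overall. In Appendix~\ref{app:B} we absorb them into a computable function $\widetilde U$ with $T\le\widetilde U\le(2d)^{O(1)}T$ on feasible contents. It satisfies~\eqref{eq:NW} with ``$\ge$'' in place of ``$=$'' whenever $d$ is at least a constant $d_0$. The sampler repeats the following \emph{trial} until it succeeds.

\begin{enumerate}
\item While $r$ has at least $d_0$ colours, let $p$ be the first rarest colour. Draw $(c,j)$ with probability $c_p\widetilde U(r-jc)/(r_p\widetilde U(r))$, and fail with the remaining probability. Add $j$ copies of $c$ to the output and replace $r$ by $r-jc$.
\item With probability $T(r)/\widetilde U(r)$, add a uniform assembly of content $r$ and succeed. Otherwise fail. This step involves a bounded number of colours.
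\end{enumerate}

\section{Applications}\label{sec:appl}

\subsection{Hypergraphs with given degrees.}
Let $\CS A=\MSet_\ell(\CS Z_1+\cdots+\CS Z_d)$. An assembly of content $r$ is an $\ell$-uniform multihypergraph with degree sequence $r$, where an edge is a multiset of vertices. Theorems~\ref{thm:estimate}--\ref{thm:fpras} apply to every sequence whose sum is divisible by $\ell$. Other choices of $\CS A$ give ordered edges, cyclically ordered edges, or several edge sizes. The distribution is uniform on hypergraphs. It differs from that of random stub matching, which penalises repeated edges by factorials.

\subsection{Weighted partitions.}
The Bose--Einstein assemblies of~\cite{BBD17} are multisets of non-empty multisets of coloured atoms, and are generated there with prescribed expected numbers of atoms of each colour. When the energy of a particle is at most $\ell$, Theorem~\ref{thm:sampler} prescribes all these numbers exactly, in any dimension $d$.

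\subsection{Plethysms.}
For the particles of \S~4.1, $T(r)$ is the coefficient of $z^r$ in the plethysm $h_{n/\ell}[h_\ell]$. Hence, for fixed $\ell$, the weight multiplicities of $\mathrm{Sym}^{n/\ell}(\mathrm{Sym}^\ell\mathbb C^d)$ can be approximated in polynomial time.

\begin{Remark}
For $\ell\ge3$ the outer multiset cannot be replaced by a set of distinct loopless edges unless $\mathsf{RP}=\mathsf{NP}$~\cite{DLMO18}. Our proof uses that every content of an allowed size is a particle. It does not cover loopless multihypergraphs, multi-way contingency tables, or particles of unbounded size. The exponents depend on the class of particles, and we have not tried to make them small.
\end{Remark}

\appendix

\section{The tuned estimate and the recurrence}\label{app:A}

In this appendix we prove Proposition~\ref{prop:defect}. We fix $r\in\mathbb Z_{>0}^d$ with tuning vector $x$. We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Subscripts on $f$, and the symbol $\partial_i$, denote derivatives in $z$.

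\subsection{Scales of the colours.}
Put $S=1+\sum_kx_k$, $L_k=1/(1-x_k)$ and $L_b=\min_{k\in b}L_k$, with $L_0=\infty$. Then $1-x^b\asymp1/L_b$ for $1\le|b|\le\ell$. Define
\[
G_{s,t}(k)=\sum_{b\in\mathbb N^d,\ |b|\le s}x^b\min(L_k,L_b)^t,
\]
\[
g_k^2=G_{\ell-2,2}(k),\qquad v_k=G_{\ell-1,2}(k),\qquad w_k=G_{\ell-1,1}(k).
\]
Colours with larger $x_k$ have larger values of all these quantities. Moreover $1\le L_k\le g_k\le\sqrt{v_k}$ and $w_k\le v_k\le L_kw_k$.

\begin{lemma}\label{lem:scales}
The following estimates hold.
\begin{enumerate}
\item[(a)] $v_k\gtrsim g_k^2+\sum_lx_l\min(g_k,g_l)^2$ and $w_k\gtrsim g_k+\sum_lx_l\min(g_k,g_l)$.
\item[(b)] $r_k/x_k=f_k(x)\asymp w_k$, $\ x_k\gtrsim S^{1-\ell}$ and $S^\ell\gtrsim d$.
\item[(c)] $\theta^\top K\theta\gtrsim\sum_kx_kv_k\theta_k^2$ for all real $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $b$ with $|b|\le\ell$ can be written as $b'+e_l$ in at most $\ell$ ways. Hence
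\[
G_{\ell-1,t}(k)\gtrsim G_{\ell-2,t}(k)+\sum_lx_l\min\big(G_{\ell-2,t}(k),G_{\ell-2,t}(l)\big).
\]
Since $g_k^2\le L_kG_{\ell-2,1}(k)\le G_{\ell-2,1}(k)^2$, this gives (a).

For $t\in\{1,2\}$ and $1\le Y\le\max_lL_l$ we have $\sum_lx_l\min(Y,L_l)^t\gtrsim Y^t$. Indeed, if the largest $x_l$ is at least $1/2$, its term suffices. Otherwise $Y\le2$, and $1\le r_1\lesssim\sum_cx^c$ forces $\sum_lx_l\gtrsim1$. Applying this repeatedly shows that the terms with $|b|=\ell-1$ form a constant fraction of $G_{\ell-1,t}(k)$. Therefore
\[
f_k(x)=\sum_{c\ni k}\frac{c_kx^{c-e_k}}{1-x^c}\asymp w_k .
\]
If $x_k<1/2$ then $1\le r_k\lesssim x_kS^{\ell-1}$. Thus $x_k\gtrsim S^{1-\ell}$ for all $k$, and summing over $k$ completes (b).

Finally, let $P_j=\sum_lx_l^j$. Keeping only particles of size $\ell$ and expanding the square,
\[
\theta^\top K\theta\gtrsim\sum_jj\sum_{i_1,\dots,i_\ell}(\theta_{i_1}+\cdots+\theta_{i_\ell})^2(x_{i_1}\cdots x_{i_\ell})^j\ge\sum_k\theta_k^2\sum_jjx_k^jP_j^{\ell-1},
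\]
because the cross terms are non-negative multiples of $(\sum_k\theta_kx_k^j)^2$. The last inner sum is at least $\sum_{|b|=\ell-1}x_kx^b/(1-x_kx^b)^2\gtrsim x_kv_k$.
\end{proof}

Call $\{k:2^s\le g_k<2^{s+1}\}$ the $s$th \emph{shell}. Part (a) implies
\begin{equation}\label{eq:shell}
\sum_{k\text{ in one shell}}x_k\Big(\frac{g_k^2}{v_k}+\frac{g_k}{w_k}\Big)\lesssim1,
\qquad
\sum_{k:\,v_k\ge Y}\frac{x_kg_k^2}{v_k^2}\lesssim\frac1Y\quad(Y>0).
\end{equation}
For the second bound, apply (a) to the largest colour with $v_k\le Y'$. This gives $\sum_{v_k\le Y'}x_kg_k^2\lesssim Y'$, and we sum over dyadic ranges of $v_k$.

\subsection{Analytic dependence on the target.}
Let $R_k(z)=z_kf_k(z)$, so that $R(x)=r$. The Jacobian of $R$ is $J=\diag(f_k)+\diag(z)\nabla^2f$, and $K=J(x)\diag(x)$. We can write
\begin{equation}\label{eq:AB}
\Phi(r)=\frac{e^{A(x)+B(x)}}{\prod_kr_k!},\qquad
A=f+\sum_kR_k(\log f_k-1),\qquad B=-\frac12\log\frac{\det J}{\prod_kf_k}.
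\end{equation}
If $z_k=0$, then row $k$ of $J$ is $f_ke_k^\top$. So~\eqref{eq:AB} remains valid when colours with $r_k=x_k=0$ are kept.

On $\mathbb C^d$ we use the norms
\[
\|h\|=\sum_kg_k|h_k|,\qquad\|q\|_*=\sum_k\frac{g_k}{v_k}|q_k|,
\]
and we put $H_{ik}=\min(g_i,g_k)^2+\mathbf 1_{i=k}v_k$.

\begin{lemma}\label{lem:analytic}
There is a constant $0<\delta\le1/4$ such that for all complex $z$ with $\|z-x\|\le\delta$:
\begin{enumerate}
\item[(a)] $|f_{ik}|\lesssim H_{ik}$ and $|f_{ikl}|\lesssim g_lH_{ik}$;
\item[(b)] $|f_k(z)-f_k(x)|\le f_k(x)/2$ and $|\partial_i\log f_k|\lesssim g_i$;
\item[(c)] $\|J(x)^{-1}J(z)-I\|\le1/2$ and $\|J(z)^{-1}q\|\lesssim\|q\|_*$ for all $q$;
\item[(d)] $|\partial_iB|\lesssim g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=x+h$ with $\|h\|\le1/2$. Then $|z_k|\le1-1/(2L_k)$, so $|1-z^c|\ge1/(2L_c)$. Differentiating $-\log(1-z^c)$ twice gives, for $i\ne k$,
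\[
|f_{ik}|\lesssim\sum_{|b|\le\ell-2}|z^b|\min(L_i,L_k,L_b)^2,\qquad
|f_{kk}|\lesssim\sum_{|b|\le\ell-1}|z^b|\min(L_k,L_b)^2 .
\]
Substitute $|z_l|\le x_l+|h_l|$ and expand. Removing from $b$ the factors taken from $h$ can only increase $L_b$, and $\sum_l|h_l|\le1$. Hence $|f_{ik}|\lesssim H_{ik}$ for all $i,k$. Cauchy's estimate in $z_l$ completes (a). Part (b) follows because $H_{ik}\lesssim g_iw_k$.

We also have
\begin{equation}\label{eq:key}
\sum_k|z_k|H_{ik}\Big(\frac{g_k}{v_k}+\frac1{w_k}\Big)\lesssim g_i .
\end{equation}
Indeed, the diagonal term $v_i$ of $H_{ii}$ contributes at most $g_i+L_i$. In the remaining terms, the part $x_k$ of $|z_k|$ contributes $O(\sum_s\min(g_i,2^s)^22^{-s})=O(g_i)$ by~\eqref{eq:shell}, and the part $|h_k|$ contributes $O(\|h\|)$.

Next we prove the bound on $J^{-1}$ at $z=x$. Let $\Delta$ be the diagonal part of $K$, so that $\Delta_{kk}\asymp x_kv_k$, and write $\Delta^{-1/2}K\Delta^{-1/2}=I+E$. Lemma~\ref{lem:scales}(c) gives $\|(I+E)^{-1}\|_2\lesssim1$. With $u_k=g_k\sqrt{x_k/v_k}$, part (a) gives
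\[
|E_{kl}|\lesssim u_ku_l\min(g_k/g_l,\,g_l/g_k).
\]
By~\eqref{eq:shell}, the restriction of $u$ to a shell has bounded Euclidean norm.

Fix $i$ and let $W$ be diagonal with entries $\max(g_k/g_i,g_i/g_k)^\theta$, where $0<\theta\le1/2$. The block of $WEW^{-1}-E$ between shells $s$ and $s'$ has norm $O\big(2^{-|s-s'|}(2^{\theta(|s-s'|+1)}-1)\big)$. Summing over $s'$ gives $\|WEW^{-1}-E\|_2\lesssim\theta$. For a small constant $\theta$ we therefore have $\|W(I+E)^{-1}W^{-1}\|_2\lesssim1$. Write $(I+E)^{-1}e_i=e_i-q$ with $q=(I+E)^{-1}Ee_i$. Summing over shells once more,
\[
\sum_ku_k|q_k|\le\|W^{-1}u\|_2\,\|Wq\|_2\lesssim\|WEe_i\|_2\lesssim u_i .
\]
Since $J(x)^{-1}=\diag(x)\Delta^{-1/2}(I+E)^{-1}\Delta^{-1/2}$, we obtain $\|J(x)^{-1}e_i\|\lesssim u_i/\sqrt{x_iv_i}=\|e_i\|_*$. Both norms are weighted $\ell^1$ norms, so this proves the bound at $x$.

By~\eqref{eq:key}, $\|J(z)e_i\|_*\lesssim g_i$. Thus $h\mapsto J(x)^{-1}J(x+h)$ is analytic and bounded in operator norm for $\|h\|\le1/2$, and equals $I$ at $h=0$. The Schwarz lemma gives (c) for small $\delta$.

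Finally, put $\mu_k=\sum_lf_{kl}(J^{-1})_{lk}$. Since $H_{kl}\le2g_lv_k/g_k$, part (c) gives $|\mu_k|\lesssim1$. The identity $(JJ^{-1})_{kk}=1$ reads $(J^{-1})_{kk}-1/f_k=-z_k\mu_k/f_k$. Substituting it into $-2\partial_iB=\tr(J^{-1}\partial_iJ)-\sum_kf_{ik}/f_k$ yields
\begin{equation}\label{eq:dB}
-2\partial_iB=\mu_i+\sum_kz_k\Big(\sum_lf_{ikl}(J^{-1})_{lk}-\frac{f_{ik}\mu_k}{f_k}\Big).
\end{equation}
The $k$th bracket is $O(H_{ik}(g_k/v_k+1/w_k))$, so~\eqref{eq:key} gives (d).
\end{proof}

For a particle $c$ let $\rho_c=\kappa/\|c\|_*$, where $\kappa$ is a small constant. For $|t|\le2\rho_c$, the map $z\mapsto z-J(x)^{-1}(R(z)-r+tc)$ is a contraction of the ball in Lemma~\ref{lem:analytic}. Its fixed point $x(t)$ is analytic in $t$, is real for real $t$, and satisfies $R(x(t))=r-tc$. Put $\lambda_k(t)=\log f_k(x(t))$ and $B(t)=B(x(t))$. Since $x'(t)=-J^{-1}c$,
\begin{equation}\label{eq:speed}
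\|x'(t)\|,\ |\lambda_k'(t)|,\ |B'(t)|\ \lesssim\ 1/\rho_c .
\end{equation}
If $t$ is real and $r-tc\ge0$, then $x(t)\ge0$ by part (b), so $x(t)$ is the tuning vector of $r-tc$.

\subsection{Cancellation in the recurrence.}
From now on $p$ is a rarest colour, so $L=L_p$ is the smallest $L_k$. Hence
\begin{equation}\label{eq:pivot}
r_p\asymp x_pLS^{\ell-1},\qquad g_p^2\asymp L^2S^{\ell-2},\qquad v_p\asymp L^2S^{\ell-1},\qquad \rho_c\gtrsim\sqrt{v_p}\gtrsim L\sqrt S .
\end{equation}
For $c\ni p$ and $j\ge1$ put $Q_{c,j}=\Phi(r-jc)/\Phi(r)$ and $x^{[c]}=\prod_{k\in c}x_k$.

\begin{lemma}\label{lem:expansion}
For large $d$, the sequence $Q_{c,j}$ is non-increasing in $j$ and $Q_{c,1}=x^c+O(1/\rho_c)\le1$. There are numbers $M_{c,j}$ with $\sum_{c,j}c_pM_{c,j}=r_p$ such that
\[
Q_{c,j}\lesssim x^{[c]}e^{-j/2L},\qquad|Q_{c,j}-M_{c,j}|\lesssim(j/\rho_c)^2\,x^{[c]}e^{-j/2L}.
\]
\end{lemma}

\begin{proof}
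Write $\rho=\rho_c$. For complex $|\zeta|\le\rho/j$ define
\begin{align*}
\Pi_j(\zeta)&=e^{\Theta(\zeta)}\prod_{k\in c}\prod_{s=0}^{jc_k-1}x_k(\zeta s/c_k),\\
\Theta(\zeta)&=B(\zeta j)-B(0)+\sum_{k\in c}\Big(\sum_{s=0}^{jc_k-1}\lambda_k(\zeta s/c_k)-c_k\int_0^j\lambda_k(\zeta t)\,dt\Big).
\end{align*}
We claim that $\Pi_j(1)=Q_{c,j}$ for $j\le\rho$. This follows from~\eqref{eq:AB}, from $dA=\sum_k\log f_k\,dR_k$, and from $r_k-s=x_k(s/c_k)e^{\lambda_k(s/c_k)}$. If some $jc_k>r_k$, the factor with $s=r_k$ vanishes and both sides are zero.

Each bracket in $\Theta$ is the error of a Riemann sum, so $\Theta=O(1)$ by~\eqref{eq:speed}. The factors with $s=0$ give $x^{[c]}$. At least $j-1$ other factors have modulus at most $1-1/(2L)$, and the rest have modulus at most one. Therefore
\begin{equation}\label{eq:Pi}
|\Pi_j(\zeta)|\lesssim x^{[c]}e^{-j/2L}.
\end{equation}
Let $M_{c,j}=\Pi_j(0)+\Pi_j'(0)$. For $j\le\rho/2$, Cauchy's estimates give the bound on $Q_{c,j}-M_{c,j}$, and also $Q_{c,1}=x^c+O(1/\rho)$. For $j>\rho/2$ they give the same bound on $M_{c,j}$ alone.

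Since $1-x^c\ge1/L$ and $\rho\gtrsim Ld^{1/2\ell}$, we have $Q_{c,1}\le(1+x^c)/2$ for large $d$. This applies equally to $\hat r=r-jc$ whenever $\hat r-c\ge0$, because $\hat r$ has $d$ colours and its minimum is attained at a colour of $c$. The tuning vector $\hat x$ of $\hat r$ satisfies $\hat x^c\le x^c$, as the gradient of the convex function $f(e^\xi)$ is monotone. Thus $Q_{c,j+1}\le(1-\frac1{2L})Q_{c,j}$. Together with~\eqref{eq:Pi} for $j=1$, this proves both displayed bounds for all $j$.

It remains to sum the $M_{c,j}$. Let $\xi(t)=\log x(t)$ near $t=0$, so that $\xi'(0)=-K^{-1}c$. With all derivatives taken at zero,
\[
\frac{\Pi_j'(0)}{x^{jc}}=\sum_{k\in c}\Big(\frac{j(jc_k-1)}2\xi_k'-\frac j2\lambda_k'\Big)+jB'
=\frac{j^2}2c^\top\xi'-\frac j2(\log\det K)' .
\]
Here we used $\xi_k+\lambda_k=\log R_k$ and $2B=\sum_k\log R_k-\log\det K$. Hence
\[
M_{c,j}=x^{jc}\Big(1-\frac{j^2}2c^\top K^{-1}c+\frac j2c^\top K^{-1}\nabla_\xi\log\det K\Big).
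\]
Multiply by $c_p$ and sum over $c$ and $j$. The three terms give
\[
r_p,\qquad-\frac12\tr\Big(K^{-1}\frac{\partial K}{\partial\xi_p}\Big),\qquad\frac12\frac{\partial\log\det K}{\partial\xi_p},
\]
and the last two cancel.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:defect}.}
Let $\mathcal E_c=|\sum_j(Q_{c,j}-M_{c,j})|$. We must show that $\sum_{c\ni p}\mathcal E_c\lesssim\eta L/d$. Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:crude}
\mathcal E_c\lesssim x^{[c]}L^3/\rho_c^2 .
\end{equation}

\emph{Suppose first that $x_p<1/2$,} so that $L\asymp1$. By~\eqref{eq:shell} and~\eqref{eq:pivot},
\[
\sum_{c\ni p}\mathcal E_c\lesssim x_p\Big(S^{\ell-1}\frac{g_p^2}{v_p^2}+S^{\ell-2}\sum_{k\ne p}\frac{x_kg_k^2}{v_k^2}\Big)\lesssim\frac{x_p}S .
\]
If at least half of the colours have $x_k\ge1/2$, then $S\asymp d$ and $r_p\asymp x_pD$, so $\eta\gtrsim x_p$. Otherwise more than half of the colours have $x_k<1/2$, and for them $r_p/r_k\asymp x_p/x_k$. The inequality between arithmetic and harmonic means then gives $\eta\gtrsim x_pd/S$. In both cases $x_p/S\lesssim\eta/d$, as required.

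\emph{From now on $x_p\ge1/2$.} Let $m$ be the number of particles containing $p$, and let $\rho_*=v_p/g_p$. Then
\[
S\asymp d,\qquad m\asymp D,\qquad r_p\asymp LD\asymp d^{\ell/2}g_p,\qquad\eta\gtrsim1/L,\qquad\rho_*\asymp dg_p\asymp Ld^{\ell/2}.
\]
We have $r_k\asymp w_k\lesssim DL_k$, and $w_k\lesssim d\,G_{\ell-2,1}(k)\lesssim d^{\ell/2}g_k$ by Cauchy--Schwarz. So $L/L_k$ and $g_p/g_k$ are both $O(r_p/r_k)$. We claim that
\begin{equation}\label{eq:eta}
\frac1d\sum_{k\ne p}\frac L{L_k}\lesssim\eta,\qquad
g_p\sum_{k\ne p}\Big(\frac{g_k}{v_k}+\frac1{w_k}\Big)\lesssim\eta,\qquad
v_p\sum_{k\ne p}\frac{g_k^2}{v_k^2}\lesssim\eta .
\end{equation}
The first bound is immediate. For the others, let $\bar g$ be a median of the $g_k$, so that $g_p/\bar g\lesssim\eta$. If $g_k\le\bar g$, Lemma~\ref{lem:scales}(a) gives $v_k\gtrsim dg_k^2$ and $w_k\gtrsim dg_k$, so colour $k$ contributes $O(g_p/(dg_k))$ to each sum. The colours with $g_k>\bar g$ have $v_k\gtrsim d\bar g^2$, and by~\eqref{eq:shell} they contribute $O(g_p/\bar g)$ in total. This proves~\eqref{eq:eta}.

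Put
\[
\beta_c=\sum_{k\in c,\ k\ne p}\Big(\frac L{L_k}+\rho_*\frac{g_k}{v_k}\Big),\qquad\text{so that}\qquad\frac{\rho_*}{1+\beta_c}\lesssim\rho_c\le\kappa\rho_* .
\]
Each $k\ne p$ lies in $O(D/d)$ particles containing $p$. Thus~\eqref{eq:eta} gives $\sum_{c\ni p}(\beta_c+\beta_c^2)\lesssim D\eta$, and also $\beta_c\lesssim d\eta$ for each $c$. It is therefore enough to prove
\[
\mathcal E_c\lesssim(\eta+\beta_c+\beta_c^2)\,L/d^\ell .
\]
This follows from~\eqref{eq:crude} unless $\eta+\beta_c$ is small, which is the case treated in the next lemma.\qed

\subsection{A colour much rarer than the others.}
In the remaining case $\Phi$ behaves like $r_p^{m-1}$, and this power solves the continuous form of~\eqref{eq:NW} exactly.

\begin{lemma}
If $d$ is large, $x_p\ge1/2$, and $\varepsilon=\eta+\beta_c$ is at most a suitable constant $\varepsilon_0$, then $\mathcal E_c\lesssim\varepsilon L/d^\ell$.
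\end{lemma}

\begin{proof}
Here $\rho:=\rho_c\asymp Ld^{\ell/2}$. Since $\rho_*\lesssim r_p$, we may assume that $\kappa$ was chosen so that $\rho c_p\le r_p/4$. We split the proof into four steps.

\emph{Step 1: derivatives in $z_p$.} Let $|z_k-x_k|\le1/(2L_k)$ for all $k$, and put $a=1-z_p$, so that $|a|\asymp1/L$. For a particle $b\ni p$ we have $|1-z^b|\gtrsim1/L$, $z^{b-e_p}=1+O(1/L)$ and
\[
1-z^b=b_pa+O\Big(L^{-2}+\sum_{k\in b,\,k\ne p}L_k^{-1}\Big).
\]
Summing $b_pz^{b-e_p}/(1-z^b)$ over $b$ and using~\eqref{eq:eta} gives the first formula below. The others follow on the ball of Lemma~\ref{lem:analytic} by Cauchy's estimate:
\[
f_p=\frac ma(1+O(\eta)),\qquad f_{pp},\,J_{pp}=\frac m{a^2}(1+O(\eta)),\qquad f_{ppp}=\frac{2m}{a^3}(1+O(\eta)).
\]
The vector $q=Je_p-J_{pp}e_p$ has $\|q\|_*\lesssim\eta g_p$ by~\eqref{eq:eta}, and $|J_{pp}|\asymp v_p$. Hence
\begin{equation}\label{eq:column}
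\|J^{-1}e_p-e_p/J_{pp}\|=\|J^{-1}q\|/|J_{pp}|\lesssim\eta/\rho_* .
\end{equation}
In particular $\mu_p=1+O(\eta)$. Now take $i=p$ in~\eqref{eq:dB}. The term $\mu_p$ and the terms with $k\ne p$ add up to $O(\eta g_p)$, by~\eqref{eq:eta}. The term with $k=p$ is $2/a-1/a+O(\eta g_p)$, by~\eqref{eq:column}. So $\partial_pB=-1/(2a)+O(\eta g_p)$.

\emph{Step 2: comparison along the curve.} By~\eqref{eq:column} and the definition of $\beta_c$, we have $\sum_{k\ne p}g_k|x_k'(t)|\lesssim\varepsilon/\rho$. Let $a(t)=1-x_p(t)$. The equation $R_p(x(t))=r_p-tc_p$ gives $a(t)(r_p-tc_p)/m=1+O(\eta)$ for $|t|\le2\rho$. By Cauchy's estimate, the logarithmic derivative of this expression is $O(\eta/\rho)$ for $|t|\le\rho$. Also $|x_p'|\lesssim1/(g_p\rho)\lesssim\eta/\rho$, and $g_p/w_k\lesssim\eta$ for $k\ne p$. Altogether, for $|t|\le\rho$ and $k\in c$ with $k\ne p$,
\begin{gather*}
\log x_p(t)=-\frac m{r_p-tc_p}+O(\varepsilon/L),\qquad\log x_k(t)=O(\varepsilon/L),\qquad\lambda_k'=O(\varepsilon/\rho),\\
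\lambda_p'=-\frac{c_p}{r_p-tc_p}+O(\varepsilon/\rho),\qquad B'=\frac12\cdot\frac{c_p}{r_p-tc_p}+O(\varepsilon/\rho).
\end{gather*}
Moreover $\lambda_p''=O(\rho^{-2})$ by~\eqref{eq:speed} and Cauchy's estimate.

Put $y=jc_p/r_p$. Replacing a sum by an integral, the logarithm of the product in $\Pi_j(\zeta)$ is $(m/\zeta)\log(1-\zeta y)+O(\varepsilon j/L+\varepsilon j|\zeta|/\rho)$. By the trapezoid rule, the bracket with $k=p$ in $\Theta$ equals $\frac12(\lambda_p(0)-\lambda_p(\zeta j))+O(j|\zeta|^2/\rho^2)$. This bracket and $B(\zeta j)-B(0)$ thus each have the main term $-\frac12\log(1-\zeta y)$. For $|\zeta|\le\rho/j$ we obtain
\begin{equation}\label{eq:gamma}
\Pi_j(\zeta)=(1-\zeta y)^{m/\zeta-1}\exp O\Big(\frac{\varepsilon j}L+\frac{\varepsilon j|\zeta|}\rho+\frac{j|\zeta|^2}{\rho^2}\Big).
\end{equation}

\emph{Step 3: summation.} By~\eqref{eq:Pi} and~\eqref{eq:gamma}, for small $\varepsilon_0$ the difference $\Pi_j(\zeta)-(1-\zeta y)^{m/\zeta-1}$ is $O((\varepsilon+1/j)e^{-j/4L})$ on this disc. The counterparts of $Q_{c,j}$ and $M_{c,j}$ for the power function are
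\[
Q^0(y)=(1-y)_+^{m-1},\qquad M^0(y)=e^{-my}(1+y-my^2/2).
\]
Cauchy's estimates give the bound $O((j/\rho)^2(\varepsilon+1/j)e^{-j/4L})$ for $(Q_{c,j}-M_{c,j})-(Q^0-M^0)$ when $j\le\rho/2$, and for $M_{c,j}-M^0$ when $j>\rho/2$. These bounds add up to $O(\varepsilon L^3/\rho^2)=O(\varepsilon L/d^\ell)$.

Both $Q^0$ and $M^0$ have integral $1/m$ over $(0,\infty)$. By Taylor expansion, the derivative of $Q^0-M^0$ with respect to $s=my$ is $O(m^{-2}e^{-s/2})$, so its total variation is $O(m^{-2})$. Hence
\[
\sum_{j\ge1}(Q^0-M^0)(jc_p/r_p)=O(m^{-2})=O(d^{-\ell})=O(\eta L/d^\ell).
\]

\emph{Step 4: the tail.} It remains to sum $Q_{c,j}-Q^0$ over $j>\rho/2$. As $\rho\gtrsim dL$, it suffices to show that
\begin{equation}\label{eq:tail}
|Q_{c,j}-Q^0(y)|\lesssim(md)^2\,\eta\,e^{-j/4L}\qquad(j\ge1).
\end{equation}
Note that $my\ge j/(2L)$, because $m/r_p=(1+O(\eta))/L$. If $\eta>(md)^{-2}$, each of the two terms satisfies~\eqref{eq:tail} separately.

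Otherwise put $\sigma=md\eta\le1/(md)$, and consider $\hat r=r-ic$ with $\hat r_p\ge\sigma r_p$. For $k\ne p$ we have $r_k\ge r_p/(d\eta)$, so $\hat r_k\ge r_k/2$ and $p$ is still rarest. Since $\hat r_p\gtrsim mdD$, relation~\eqref{eq:pivot} forces $\hat x_p\ge1/2$. The values of $\eta$ and $\varepsilon$ at $\hat r$ satisfy $\hat\eta\lesssim\eta r_p/\hat r_p$ and $\hat\varepsilon\lesssim d\hat\eta\lesssim1/m$. So for large $d$ we may apply~\eqref{eq:gamma} at $\hat r$ with $j=\zeta=1$:
\[
\frac{\Phi(\hat r-c)}{\Phi(\hat r)}=\Big(1-\frac{c_p}{\hat r_p}\Big)^{m-1}\exp O\Big(\frac{\sigma r_p}{\hat r_p^2}\Big).
\]
Multiplying over $i<j$ gives $Q_{c,j}=Q^0(y)\exp O(\sigma/(1-y))$ as long as $1-y\ge\sigma$. In this range $|Q_{c,j}-Q^0|\lesssim\sigma(1-y)^{m-2}\le\sigma e^{-my/2}$. For $0\le1-y<\sigma$ both terms are $O((2\sigma)^{m-1})=O(\sigma e^{-m})$, because they are non-increasing and $c_p/r_p\le\sigma$. For $y>1$ both vanish. This proves~\eqref{eq:tail}.
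\end{proof}

\section{Counting and sampling: proofs and algorithms}\label{app:B}

\subsection{Absorbing the error.}
Fix $n\ge2$ and put $N=1+\log n$. For a content $r$ with $|r|\le n$, with $d$ colours and rarest colour $p$, define
\[
\psi(r)=\frac1d\sum_{k\ne p}\frac{r_p}{r_k}+\frac{r_p}{r_p+D}+\frac{1+\log r_p}N,\qquad V(r)=\sum_{i=1}^{d-1}\frac3i+\frac{\psi(r)}d .
\]
Then $0\le\psi\le3$ and $0\le V\le3(1+\log d)$.

\begin{lemma}\label{lem:super}
There are constants $\Lambda$ and $d_0$ such that, for $d\ge d_0$, the functions $\Phi^\pm=\Phi e^{\pm\Lambda V}$ satisfy
\[
\sum_{c,j}c_p\Phi^+(r-jc)\le(1-\gamma)\,r_p\Phi^+(r),\qquad\sum_{c,j}c_p\Phi^-(r-jc)\ge r_p\Phi^-(r),
\]
where $\gamma\gtrsim1/(Nd^\ell)$.
\end{lemma}

\begin{proof}
Let $c\ni p$ and $\hat r=r-jc\ge0$. We claim that $V(\hat r)-V(r)\le\alpha-\alpha'$, where
\[
\alpha=\frac{3\ell j}{d^2r_p}\sum_{k\in c,\ k\ne p}\frac{r_p}{r_k},\qquad\alpha'=\frac j{dr_p}\Big(\eta+\frac1N\Big).
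\]
If a colour disappears, then $V(\hat r)-V(r)\le-\psi(r)/d\le-\alpha'$, since $j\le r_p$. Otherwise the minimum entry drops by at least $j$, and the last two terms of $\psi$ decrease as claimed by concavity. In the first term, a colour $k\notin c$ now contributes at most $(r_p/r_k)(1-j/r_p)$ to the sum. The colours of $c$ contribute at most $\sum_{k\in c,\,k\ne p}\min(1,r_p/\hat r_k)$. Each of these summands is at most $(r_p/r_k)(1+2\ell j/r_p)$, as one checks separately for $\ell j\le r_k/2$ and $\ell j>r_k/2$. This proves the claim.

Put $\pi_{c,j}=c_pQ_{c,j}/r_p$. By Proposition~\ref{prop:defect}, $\sum\pi_{c,j}=1+O(\eta L/(dr_p))$. We have $L\lesssim r_p$, because $r_p\ge\max(1,\ell x_p^\ell/(1-x_p^\ell))$. So the total mass is at least $1/2$ for large $d$. By Lemma~\ref{lem:expansion} and~\eqref{eq:pivot}, each value of $j$ carries mass $O(1/L)$, whence $\sum j\pi_{c,j}\gtrsim L$. The same estimates give $\sum_{c\ni k}\sum_jj\pi_{c,j}\lesssim L/S$ for $k\ne p$. Therefore
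\[
\sum\pi_{c,j}\,\alpha'\gtrsim\Big(\eta+\frac1N\Big)\frac L{dr_p},\qquad\sum\pi_{c,j}\,\alpha\lesssim\frac1S\cdot\frac{\eta L}{dr_p}.
\]
Both $\alpha$ and $\alpha'$ are $O(1/d)$. Once $\Lambda\alpha,\Lambda\alpha'\le1$, we have
\[
e^{\Lambda(\alpha-\alpha')}\le1+2\Lambda\alpha-\tfrac12\Lambda\alpha',\qquad e^{\Lambda(\alpha'-\alpha)}\ge1-\Lambda\alpha+\Lambda\alpha' .
\]
Choose $\Lambda$ so large that the $\alpha'$ term dominates the error in $\sum\pi_{c,j}$. Then choose $d_0$ so large that these inequalities apply and the $\alpha$ term is dominated too, which is possible since $S\gtrsim d^{1/\ell}$. The remaining margin is $\Omega(L/(Ndr_p))$, and $r_p\lesssim Ld^{\ell-1}$.
\end{proof}

We enlarge $d_0>\ell$ so that every multiple of $\gcd\CS S$ which is at least $d_0-\ell$ is a sum of elements of $\CS S$. Then, if $r$ is feasible and $d\ge d_0$, every $r-jc\ge0$ is feasible and non-zero.

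\subsection{Proofs of the theorems.}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Suppose first that $d<d_0$. Lemmas~\ref{lem:scales} and~\ref{lem:analytic} give $x_k\asymp1$, $L_k\asymp r_k$ and $\det K\asymp\prod_kr_k^2$. Hence $x^r\asymp1$ and $F(x)\asymp\prod_c\min_{k\in c}r_k$. For each colour $k$ choose one particle of content $\ell e_k$ and call it \emph{basic}. Then
\[
\Phi(r)\asymp\prod_{c\text{ not basic}}\ \min_{k\in c}r_k .
\]
An assembly of content $r$ is determined by its non-basic multiplicities, so $T\lesssim\Phi$.

Conversely, $\ell$ copies of any particle can be exchanged for basic particles without changing the content. Starting from any assembly, we thus find one in which each non-basic multiplicity is less than $\ell$. The basic particle of colour $k$ then occurs $r_k/\ell-O(1)$ times. For a small constant $\tau$, we may now reverse the exchange any number of times between $0$ and $\tau\min_{k\in c}r_k$, independently for each non-basic $c$. This gives $T\gtrsim\Phi$.

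Hence there is a constant $C_0$ with $\Phi^-/C_0\le T\le C_0\Phi^+$ for feasible contents with $d<d_0$. By~\eqref{eq:NW}, Lemma~\ref{lem:super} and induction on $|r|$, the same inequalities hold for all non-zero feasible contents. Finally, $e^{\Lambda V}\le(ed)^{3\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let $d$ and $n\ge2$ refer to the input. Fix a rational $\gamma\asymp1/(Nd^\ell)$, at most $1/2$, for which Lemma~\ref{lem:super} holds at all smaller contents. Put $U=C_0\Phi^+$. Below, ``polynomial'' means polynomial in $d$ and $\log n$.

\emph{Evaluation.} Every tuning vector that occurs lies in a box $n^{-O(1)}\le x_k\le1-n^{-O(1)}$. On this box, the first three derivatives of $f(e^\xi)-r^\top\xi$ are bounded by $n^{O(1)}$, and the basic particles make its Hessian at least $n^{-O(1)}I$. The function has $O(d^\ell)$ terms. The ellipsoid method~\cite{GLS88} therefore finds $x$ to any polynomial number of bits in polynomial time. Also $1\le U\le(2d)^{O(1)}T$ and $\log T=O(d^\ell\log n)$. So we can compute, deterministically and in polynomial time, a rational function $\widetilde U$ of the content with
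\[
U\le\widetilde U\le(1+\gamma/10)\,U .
\]
By Lemma~\ref{lem:super}, the probabilities in step (1) of a trial add up to at most $1-\gamma/2$. In particular, a trial makes at most $2/\gamma$ draws in expectation.

\emph{Uniformity.} We show by induction on $|r|$ that a trial started at $r$ returns each assembly $X$ of content $r$ with probability $1/\widetilde U(r)$. This is clear in step (2). In step (1), let $X_c$ be the multiplicity of $c$ in $X$. The probability of returning $X$ is
\[
\sum_{c\ni p}\sum_{j=1}^{X_c}\frac{c_p\widetilde U(r-jc)}{r_p\widetilde U(r)}\cdot\frac1{\widetilde U(r-jc)}=\frac{\sum_cc_pX_c}{r_p\widetilde U(r)}=\frac1{\widetilde U(r)}.
\]
Thus the output is uniform, and a trial succeeds with probability $T(r)/\widetilde U(r)\ge(2d)^{-O(1)}$.

\emph{Drawing $(c,j)$.} The range of $j$ may be exponentially long. For fixed $c\ni p$, let $\nu(j)$ be the least entry of $r-jc$. It decreases by at least one with each increment of $j$. When $\nu(j)/D$ is large, Lemma~\ref{lem:expansion} at $r-jc$, together with $r_p\lesssim LD$, shows that $\log\Phi$ changes by $O(D/\nu(j))$ from $j$ to $j+1$. The change in $V$ is $O(1/\nu(j))$.

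Cut the range of $j$ into $O(ND/\gamma)$ intervals, each of which is a single point or has $\nu$ varying by a factor of at most $1+\gamma/(C_1D)$. For a large constant $C_1$, the value $U(r-jc)$ varies on each interval by a factor of at most $1+\gamma/10$. For an interval $I$ with left endpoint $j_I$, put $Y_{c,I}=(1+\gamma/2)\widetilde U(r-j_Ic)$. Then
\[
\widetilde U(r-jc)\le Y_{c,I}\le(1+\gamma)\,U(r-jc)\qquad(j\in I).
\]
By Lemma~\ref{lem:super}, the polynomially many numbers $c_p|I|Y_{c,I}/(r_p\widetilde U(r))$ add up to at most one. Choose $(c,I)$ with these probabilities, choose $j\in I$ uniformly, and keep it with probability $\widetilde U(r-jc)/Y_{c,I}$. Fail in all other cases. This gives exactly the law of step (1). All probabilities are rationals of polynomial length, so fair bits realise them in expected polynomial time.

\emph{The last step.} With fewer than $d_0$ colours, the assemblies of content $r$ are the integer points of a rational polytope of bounded dimension. In fixed dimension, Barvinok's algorithm~\cite{Bar94} counts such points exactly in time polynomial in the binary input length. Bisecting coordinate ranges according to these counts gives a uniform point.

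Each trial has polynomial expected cost, and the expected number of trials is $(2d)^{O(1)}$. Wald's identity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
If $r$ is not feasible, return zero. Otherwise run $(2d)^{O(1)}\epsilon^{-2}$ independent trials and multiply the proportion of successes by $\widetilde U(r)$. By Chebyshev's inequality, the result is within a factor $1\pm\epsilon$ of $T(r)$ with probability at least $7/8$. Stop the computation if it exceeds eight times the polynomial bound on its expected cost. By Markov's inequality this happens with probability at most $1/8$.
\end{proof}

\end{document}
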